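\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\forb}{\mathrm{Forb}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bd}{\bar d}

\title{The maximum edit distance from $K_{2,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edit distance function of a hereditary property measures, asymptotically, how far a graph of density $p$ can be from that property. For the property of having no induced $K_{2,t}$, Martin and McKay found the maximum of this function for odd $t$ and for $t=4$. We determine the maximum, and the unique density at which it occurs, for every even $t\geq 6$ other than $16$. For $t\geq 38$, and for $t=32,34$, it is given by a root of an explicit cubic. In the other cases it is rational and comes from a regular graph with no $4$-cycle. For $t=16$ we determine it to within $6\cdot10^{-5}$.

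We also show that, for odd $t$, the maximum is attained on an interval of length at least $(1-o(1))t^{-3/2}$, which is sharp for infinitely many $t$, and that the function falls below $p(1-p)$ arbitrarily close to $0$ exactly when $t\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

How many adjacencies must be changed, in the worst case, to give an $n$-vertex graph a prescribed hereditary property? This question was raised by Axenovich, K\'ezdy and Martin \cite{AKM} and by Alon and Stav \cite{AS}. Balogh and Martin \cite{BM} refined it by fixing the edge density, and Marchant and Thomason \cite{MT} developed much of the theory used to compute the resulting function.

Martin and McKay \cite{MM} studied $\forb(K_{2,t})$, the class of graphs with no induced $K_{2,t}$. They computed its edit distance function for $t=3,4$. For larger $t$ they showed that the function equals $(1-p)/(t-1)$ when $p\geq 2/(t+1)$, and that its maximum is $1/(t+1)$ when $t$ is odd. To our knowledge, the maximum has not previously been determined for any even $t\geq6$. In this paper we
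\begin{itemize}
\item find the maximum for all even $t\geq 6$ except $t=16$, together with the exact interval on which the function equals $(1-p)/(t-1)$;
\item lengthen the interval on which the maximum is known to occur for odd $t$, from order $t^{-2}$ to order $t^{-3/2}$;
\item decide for which $t$ the function equals $p(1-p)$ near $0$.
\end{itemize}

\subsection{Definitions}

The distance from a graph $G$ to $\forb(K_{2,t})$ is the least number of edge additions and deletions that put $G$ in this class. Maximize this distance over graphs with $n$ vertices and $\lfloor p\binom n2\rfloor$ edges, divide by $\binom n2$, and let $n\to\infty$. The limit is the \textbf{edit distance function} $\ed_t(p)$. It is continuous and concave \cite{BM,MT}. We write $d_t^*$ for its maximum, so the furthest $n$-vertex graph from $\forb(K_{2,t})$ is at distance $(d_t^*+o(1))\binom n2$.

\begin{defn}
Call an even integer $t\geq6$ \textbf{sporadic} if $t\leq30$ or $t=36$. For such $t$, define $r_t$ by
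\[
\begin{array}{c|ccccc}
t&6,8&10,12,14,16&18,20,22&24,26,28,30&36\\\hline
r_t&3&4&5&6&7
\end{array}
\]
and put $\theta_t=(t-1)r_t/(2r_t-1)$. For every other even $t\geq6$, let $\theta_t$ be the largest real root of
\begin{equation}\label{eq:cubic}
2\theta^3-(t+2)\theta^2+3t-4=0 .
\end{equation}
In both cases, put $p_t=1/(\theta_t+1)$.
\end{defn}

\subsection{New results}

\begin{thm}\label{thm:main}
Let $t\geq6$ be even, $t\neq16$. Then $\ed_t(p)=(1-p)/(t-1)$ if and only if $p\geq p_t$. The maximum of $\ed_t$ is attained only at $p_t$, and
\[
d_t^*=\frac1{t+1-1/r_t}\quad\text{if $t$ is sporadic},\qquad
d_t^*=\frac{\theta_t}{(t-1)(\theta_t+1)}\quad\text{otherwise}.
\]
\end{thm}

For example, $d_6^*=3/20$, $d_8^*=3/26$ and $d_{10}^*=4/43$, while $1/d_t^*=t+1-6/t+O(t^{-2})$ for large even $t$. The upper bound for $t=6$ is already in \cite{MM}. For $t=16$ our argument leaves one configuration unresolved.

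\begin{thm}\label{thm:16}
We have $0.05965<d_{16}^*\leq4/67<0.05971$. If no $C_4$-free graph on $24$ vertices has two vertices of degree $4$ and all others of degree $5$, then Theorem \ref{thm:main} holds for $t=16$ as well.
\end{thm}

For odd $t\geq5$, it is shown in \cite{MM} that the maximum is attained throughout $\left[\frac{2-1/t}{t+1},\frac2{t+1}\right]$. The interval is in fact much longer.

\begin{thm}\label{thm:odd}
If $t\geq9$ is odd, then
\[
\ed_t(p)=\frac1{t+1}\qquad\text{for}\qquad \frac{2-1/(\sqrt t+2)}{t+1}\leq p\leq\frac2{t+1}.
\]
If $t=(2^a-1)^2$ with $a\geq2$, then $\ed_t(p)<\frac1{t+1}$ for all $p<\frac{2-1/\sqrt t}{t+1}$.
\end{thm}

For $t=2,3,4$, the function equals $p(1-p)$ near $0$, and for $t\geq9$ it does not \cite{MT,MM}. Our last result covers the values in between.

\begin{thm}\label{thm:zero}
For every $t\geq5$ there are arbitrarily small $p>0$ with $\ed_t(p)<p(1-p)$. If, in addition, $t-1$ is a power of $2$, then
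\[
\limsup_{p\to0^+}\frac{p-\ed_t(p)}{p^2}=\frac{t-1}4 .
\]
\end{thm}

Cox, Martin and McGinnis \cite{CMM} proved that, for $t\geq9$, no finite set of colored regularity graphs determines $\ed_t$ near $0$. Their proof uses $t\geq9$ only through the first assertion of Theorem \ref{thm:zero}, so it now applies to all $t\geq5$.

\subsection{CRGs and background}

Edit distance functions are computed from colored regularity graphs (CRGs). We need only those whose vertices are black and whose edges are white or gray. Such a CRG is determined by its graph $F$ of white edges. If $A$ is the adjacency matrix of $F$, the associated function is
\[
g_F(p)=\min\left\{\x^T\big((1-p)I+pA\big)\x:\ \x\geq0,\ \x^T\mathbf 1=1\right\}.
\]

By \cite{MT}, this CRG forbids $K_{2,t}$ exactly when any two vertices have at most $t-1$ common gray neighbors and the ends of any gray edge have at most $t-3$. Let $N(v)$ be the neighborhood of $v$ in $F$. A vertex lies outside $N(u)\cup N(v)$ precisely when it is a common gray neighbor of $u$ and $v$, or it is one of $u,v$ and $uv$ is gray. The two conditions therefore merge into one.

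\begin{defn}
A graph $F$ on $k$ vertices is \textbf{$t$-admissible} if
\begin{equation}\label{eq:adm}
|N(u)\cup N(v)|\geq s:=k-t+1\qquad\text{for all }u\neq v .
\end{equation}
\end{defn}

In this language, the results of \cite{MT} that we use read as follows; see also \cite[Section 2]{MM}.

\begin{thm}[Marchant--Thomason]\label{thm:MT}
Let $t\geq3$. Then $\ed_t(p)\leq\min\{p(1-p),\frac{1-p}{t-1}\}$, and $\ed_t(p)\leq g_F(p)$ for every $t$-admissible $F$. If $0<p\leq1/2$ and the first inequality is strict, then $\ed_t(p)=g_F(p)$ for a $t$-admissible $F$ whose minimizing vector $\x$ is strictly positive.
\end{thm}

\subsection{Graphs without 4-cycles}

Seven values of $t$, namely $8,14,16,22,24,32,34$, require the following known results, several of which were obtained by computer.

\begin{fact}\label{fact}\
\begin{enumerate}
\item[(a)] A $C_4$-free graph on $14$, $22$, $24$ or $32$ vertices has at most $27$, $52$, $59$ or $92$ edges, respectively \cite{CFS,YR,SXX}.
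\item[(b)] No $C_4$-free graph on $44$ or $46$ vertices has minimum degree at least $7$.
\item[(c)] Some $C_4$-free graph on $34$ vertices has minimum degree $6$ \cite{Boza}.
\end{enumerate}
\end{fact}

Part (b) restates the Ramsey bounds $R(C_4,K_{1,37})\leq44$ \cite{Par} and $R(C_4,K_{1,39})\leq46$ \cite{WSR}; see the tables in \cite{Boza}.

\subsection{Organization}

Section \ref{sec:prelim} contains the inequalities behind the lower bounds. Theorems \ref{thm:main} and \ref{thm:16} are proved in Section \ref{sec:main}, and Theorems \ref{thm:odd} and \ref{thm:zero} in Section \ref{sec:rest}. Section \ref{sec:conc} lists open problems. The appendices contain a table of parameters and the graphs used for sporadic $t$.

\section{Preliminary results and observations}\label{sec:prelim}

Throughout, we put
\[
\tau=t-1,\qquad\theta=\frac{1-p}p,\qquad\gamma=\tau-\theta,\qquad\eta=2\theta-\tau .
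\]

Suppose that $p\leq1/2$, $\gamma>1$ and $\ed_t(p)<(1-p)/\tau$. Since $\gamma>1$ gives $p>1/\tau$, Theorem \ref{thm:MT} provides an admissible graph $F$, on $k=\tau+s$ vertices, with $g_F(p)=\ed_t(p)$ and a positive minimizing vector $\x$. Rescale it to $z=(1-p)\x/g_F(p)$ and call $z_v$ the \textbf{weight} of $v$. Write $z(S)$ for the total weight of a set $S$, and $d_v$ for the degree of $v$. Lagrange multipliers give $((1-p)I+pA)\x=g_F(p)\mathbf 1$, that is,
\begin{equation}\label{eq:bal}
a_v:=z(N(v))=\theta(1-z_v)\qquad\text{for every }v .
\end{equation}
In particular $0<z_v\leq1$. The total weight is
\[
Z=(1-p)/g_F(p)>\tau ,
\]
so $s\geq1$. We call $(F,z)$ a \textbf{counterexample at $p$}. Put
\[
\bd=\frac1Z\sum_vd_vz_v,\qquad
\psi(j)=\frac{\theta^2-\gamma j}{\theta^2-j}=1-\frac{(\gamma-1)j}{\theta^2-j}\quad(0\leq j<\theta^2).
\]
The function $\psi$ is decreasing.

The double count in the next lemma is the one Martin and McKay apply to a vertex of largest weight in their general lower bound. We apply it to every vertex and average, which bounds the order of $F$.

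\begin{lem}\label{lem:basic}
A counterexample has the following properties.
\begin{enumerate}
\item[(i)] For $\rho\geq0$, we have $\sum_v(d_v-\rho)z_v=\theta k-(\theta+\rho)Z<\theta s-\rho\tau$.
\item[(ii)] If $0\leq j<\theta^2$ and $d_u\leq s-j$, then $z_u<\psi(j)$.
\item[(iii)] $(s-\bd)(k-1-\bd)\leq\tau\bd$; equivalently, $\bd(\bd-1)\leq(2\bd-s)(k-1)$.
\item[(iv)] $s<\tau(\eta\tau+\gamma)/\gamma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing \eqref{eq:bal} gives $\sum_vd_vz_v=\theta(k-Z)$, and (i) follows.

Fix $u$. By \eqref{eq:adm}, each $v\neq u$ has at least $s-d_u$ neighbors outside $N(u)$. Hence
\[
(s-d_u)(Z-z_u)\leq\sum_{w\notin N(u)}a_w=\theta(k-Z)-\theta(d_u-a_u),
\]
which rearranges to
\begin{equation}\label{eq:vertex}
(s-d_u)(Z-\theta-z_u)\leq\theta^2(1-z_u)-\theta(Z-\tau).
\end{equation}
Under the hypothesis of (ii), this gives $j(\gamma-z_u)<\theta^2(1-z_u)$, as required.

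Inequality \eqref{eq:vertex} says that $s-d_u\leq J(z_u)$, where
\[
J(y)=\theta^2-\frac{\theta^2(Z-\theta-1)+\theta(Z-\tau)}{Z-\theta-y}
\]
is concave and decreasing on $[0,1]$. Averaging with coefficients $z_u/Z$ yields $s-\bd\leq J(\sum_u z_u^2/Z)\leq J(c)$, where $c=Z/k=\theta/(\theta+\bd)$. Now
\[
Z-\theta-c=c(k-1-\bd-\theta),\qquad\theta^2(1-c)=c\theta\bd,\qquad\theta(Z-\tau)=c(\theta s-\tau\bd).
\]
Substituting these gives (iii).

Finally, $\bd<\theta s/\tau$ by (i), so $s-\bd>\gamma s/\tau$. Then (iii) implies $\frac{\gamma s}\tau\left(\tau-1+\frac{\gamma s}\tau\right)<\theta s$, which is (iv).
\end{proof}

We also use the standard packing bound of Johnson and Corr\'adi. If $b$ sets of size $r$ in an $m$-element set pairwise share at most one element, then Cauchy--Schwarz gives $(br)^2/m\leq br+b(b-1)$. Thus, for $m<r^2$,
\begin{equation}\label{eq:pack}
b\leq\beta_r(m):=\left\lfloor\frac{m(r-1)}{r^2-m}\right\rfloor .
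\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:16}}\label{sec:main}

In this section $t\geq6$ is even. Define
\[
D(\theta)=3-\frac{6\theta-10}{\theta^2-3}\qquad(\theta\geq3).
\]
Differentiation shows that $0<D'(\theta)\leq1/\theta$. So $5/3\leq D(\theta)<3$, and $D(\theta)/\theta$ is strictly decreasing. The equation $2\theta-\tau=D(\theta)$ has exactly one solution with $\theta\geq3$, and clearing denominators turns it into \eqref{eq:cubic}. For nonsporadic $t$, that solution is $\theta_t$.

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
If $p<p_t$, then $\ed_t(p)<(1-p_t)/\tau$.
\end{prop}

\begin{proof}
An $r$-regular $C_4$-free graph on $t+2r-2$ vertices is admissible, since $s=2r-1$. If such a graph exists, the uniform vector gives
\begin{equation}\label{eq:reg}
\ed_t(p)\leq\frac{1+(r-1)p}{t+2r-2}.
\end{equation}
For sporadic $t$, Appendix \ref{app:graphs} supplies one with $r=r_t$. The right side of \eqref{eq:reg} is then strictly increasing and equals $(1-p_t)/\tau$ at $p_t$.

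For the other $t$, we may assume $p>0$. Let $F$ be the disjoint union of the five-vertex path $P_5$ and $(t-4)/2$ edges. It is admissible, since $s=2$ and no two leaves share a neighbor. For $\theta\geq3$, the equations \eqref{eq:bal} have a positive solution. It equals $\theta/(\theta+1)$ on the isolated edges and
\[
1-b/\theta,\quad b,\quad1-2b/\theta,\quad b,\quad1-b/\theta,\qquad\text{where } b=\frac{\theta(\theta-2)}{\theta^2-3},
\]
along the path. Here $\sum_v(d_v-1)z_v=D(\theta)$, so summing \eqref{eq:bal} gives $(\theta+1)Z=\theta(t+1)-D(\theta)$. The vector $z/Z$ shows that
\[
\ed_t(p)\leq\frac{1-p}Z=\frac1{t+1-D(\theta)/\theta}.
\]
This bound is strictly increasing in $p$ and equals $(1-p_t)/\tau$ at $p_t$.
\end{proof}

\subsection{Lower bounds}

To prove Theorem \ref{thm:main}, it remains to show that $\ed_t(p_t)\geq(1-p_t)/\tau$. Concavity and Theorem \ref{thm:MT} then give $\ed_t(p)=(1-p)/\tau$ on $[p_t,1]$, and Proposition \ref{prop:upper} gives the rest.

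So fix $p=p_t$ and $\theta=\theta_t$. Then $\theta\geq3$, $\gamma\geq2$ and
\begin{equation}\label{eq:eta}
1\leq\eta\leq D(\theta)<3 .
\end{equation}
Indeed, $\eta=D(\theta)$ for nonsporadic $t$, and for each sporadic $t$ direct substitution gives $\eta=\tau/(2r_t-1)\leq D(\lfloor\theta\rfloor)$.

Suppose that $(F,z)$ is a counterexample at $p_t$. Lemma \ref{lem:basic}(iv) bounds $s$ as follows.
\begin{equation}\label{eq:s}
\begin{array}{c|ccccccccc}
t&6&8&10&12&14&16&18&20&22\\
s\leq&8&11&9&10&12&13&11&12&14\\\hline
t&24&26&28&30&32&34&36&38,40,42&\geq44\\
s\leq&12&13&14&14&15&14&14&14&16
\end{array}
\end{equation}
For sporadic $t$, the bound in (iv) is $(2r_t-1)(\tau+r_t-1)/(r_t-1)^2$. For $t=32,34$ we use $\theta_{32}=16.8377\ldots$ and $\theta_{34}=17.8461\ldots$. As a function of $\tau$ and $\eta$, the bound decreases in $\tau$ and increases in $\eta$. The last two entries come from evaluating it at $(37,11/4)$ and $(43,3)$, since $\eta<D(22)<11/4$ when $t\leq42$.

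We treat in turn $s=2$, even $s\geq4$, and odd $s$.

\begin{lem}
We have $s\neq2$.
\end{lem}

\begin{proof}
Suppose $s=2$. By Lemma \ref{lem:basic}(i), $E:=\sum_v(d_v-1)z_v<\eta$. An isolated vertex would force all other degrees to be at least $2$, giving $E\geq Z-2>3$. So no vertex is isolated, and every term of $E$ is nonnegative.

By \eqref{eq:adm}, no two leaves share a neighbor. Hence $z_v+a_v\leq E+1$ whenever $d_v\geq2$, and \eqref{eq:bal} gives $z_v>1-\eta/(\theta-1)$ for such $v$. This bound is at least $1/2$ for $t\leq8$, where $\eta\leq7/5$, and at least $3/5$ for $t\geq10$. In either case $z_v>\eta/5$.

Since $k=t+1$ is odd, $F$ has a component $C$ of odd order. The integer $\sum_{v\in C}(d_v-1)$ is odd and at least $|C|-2$, and by the last paragraph it is less than $5$. So $C$ has three vertices or is a five-vertex tree. As no two leaves share a neighbor, $C$ is a triangle or $P_5$.

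Because $\theta>2$, the equations \eqref{eq:bal} determine the weights on $C$ uniquely. The path contributes $D(\theta)$ to $E$, and the triangle contributes $3\theta/(\theta+2)\geq D(\theta)$. This contradicts \eqref{eq:eta}.
\end{proof}

\begin{lem}
The number $s$ is odd.
\end{lem}

\begin{proof}
Suppose $s=2r\geq4$, and let $L$ be the set of vertices of degree $r$. By Lemma \ref{lem:basic}(i),
\begin{equation}\label{eq:even}
\tau-\eta r<\sum_v(r+1-d_v)z_v .
\end{equation}
The vertices of $L$ have pairwise disjoint neighborhoods, so $|L|\leq\lfloor k/r\rfloor$. If the minimum degree is at least $r$, the sum in \eqref{eq:even} is at most $|L|\psi(r)$. If instead $d_u=r-i$ with $i\geq1$, then all other degrees are at least $r+i$, and the sum is at most
\[
(i+1)z_u-(i-1)(Z-z_u)\leq2z_u<2\psi(r).
\]
In the range \eqref{eq:s} we have $0<\psi(r)<1$, so in both cases
\begin{equation}\label{eq:even2}
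\tau-\eta r<\lfloor k/r\rfloor\psi(r).
\end{equation}

Within that range, the inequality $\lfloor k/r\rfloor=\lfloor\tau/r\rfloor+2\leq\tau-\eta r$ already contradicts \eqref{eq:even2}, except at $(t,r)=(8,4)$, $(8,5)$ and the pairs below. (For $t\geq24$ it follows from $\eta<3$ alone.) The table rounds $\tau-\eta r$ down and $\lfloor k/r\rfloor\psi(r)$ up, and shows that \eqref{eq:even2} fails at the listed pairs too.
\[
\begin{array}{c|cccccc}
(t,r)&(6,2)&(6,3)&(6,4)&(8,2)&(8,3)&(10,4)\\
\tau-\eta r&3&2&1&4.2&2.8&3.85\\
\lfloor k/r\rfloor\psi(r)&2.86&1.5&0.6&3.85&2.53&1.97\\\hline
(t,r)&(12,5)&(14,5)&(14,6)&(16,5)&(16,6)&(22,7)\\
\tau-\eta r&3.14&3.71&1.85&4.28&2.14&4.66\\
\lfloor k/r\rfloor\psi(r)&1.85&2.18&1.77&3.02&2.07&2.75
\end{array}
\]
So $t=8$. Here $\theta=4.2$, $\psi(3)<0.632$, $\psi(4)<0.473$, $\psi(5)<0.288$ and $\psi(7)<0$.

\medskip\noindent\textbf{Case 1:} $r=5$ and $k=17$.

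Inequality \eqref{eq:even} reads $\sum_v(6-d_v)z_v>0$, so some vertex $u$ has degree at most $5$. No degree is below $4$, since $\psi(7)<0$. The positive terms thus come from a single vertex of degree $4$ or from at most three of degree $5$, and they total less than $0.864$. Hence the vertices of degree at least $7$ have total weight below $0.864$. Every other vertex has weight below $0.473$. Therefore $a_u<4(0.473)+0.864<2.8$, whereas $a_u=4.2(1-z_u)>2.9$.

\medskip\noindent\textbf{Case 2:} $r=4$ and $k=15$.

Now $\sum_v(5-d_v)z_v>1.4>2\psi(4)$. So the minimum degree is $4$, $|L|=3$ and $1.4<z(L)<1.419$. The vertices of degree at least $6$ have total weight below $0.019$. The set $M$ of vertices of degree $5$ therefore has $z(M)>5.562$.

Let $R$ consist of the three vertices with no neighbor in $L$. Then $z(R)=Z-4.2(3-z(L))>0.28$, so some $w\in R$ has degree at most $5$. By \eqref{eq:adm}, a vertex of $M$ has at most one neighbor in $N(u)$ for each $u\in L$. So a vertex of $M\setminus N(w)$ has exactly one in each, and is adjacent to both vertices of $R\setminus\{w\}$. Two vertices of $M$ have at most two common neighbors, so $|M\setminus N(w)|\leq4$.

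Each weight in $M$ is below $0.632$, and $z(M)-8(0.632)>1/2$. It follows that $|M|=9$, that $w$ and its five neighbors lie in $M$, and that all weights in $M$ exceed $1/2$. Then $4.2=4.2z_w+a_w>2.1+2.5$, a contradiction.
\end{proof}

From now on, write $s=2r-1$ and $B=\theta s-r\tau=(\eta s-\tau)/2$. By Lemma \ref{lem:basic}(i),
\begin{equation}\label{eq:budget}
\sum_v(d_v-r)z_v<B .
\end{equation}
For sporadic $t$ we have $B=\eta(r-r_t)$.

\begin{lem}
We have $B>0$.
\end{lem}

\begin{proof}
Otherwise some $u$ has degree $r-i$ with $i\geq1$. For $v\neq u$, let $c_v=|N(u)\cap N(v)|$. Then $d_v\geq r+i-1+c_v$ by \eqref{eq:adm}. If $i\geq2$, the left side of \eqref{eq:budget} is at least $Z-3>0$. So $i=1$, and
\begin{equation}\label{eq:low}
0\leq\sum_{w\in N(u)}(a_w-z_u)=\sum_{v\neq u}c_vz_v\leq\sum_{v\neq u}(d_v-r)z_v<z_u+B\leq z_u .
\end{equation}
In particular $B>-1$. This forces $r=r_t$ for sporadic $t$, and $r\geq4$ for the other $t$.

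We have $z_u<\psi(r)$. Every other vertex has weight below $\psi(r-1)$, by Lemma \ref{lem:basic}(ii) if its degree is $r$, and by \eqref{eq:low} otherwise. So \eqref{eq:bal} and \eqref{eq:low} give
\[
(r-1)\,\theta\,\big(1-\psi(r-1)\big)<r\psi(r).
\]
For $t=6$ the two sides are $12/7$ and $3/2$. For $t=8$ they are $1.93\ldots$ and $1.89\ldots$. For $t\geq10$ we have $r\geq4$ and $(\gamma-1)/\theta\geq1/2$, so the left side exceeds $(r-1)^2/2>r$. Each case is a contradiction.
\end{proof}

Let $L$ be the set of vertices of degree $r$, and let $\zeta=\psi(r-1)$. Weights in $L$ are below $\zeta$, and two vertices of $L$ have at most one common neighbor. Let $\lambda$ be the least integer greater than $(\tau-B)/\zeta$.

\begin{lem}\label{lem:seven}
The minimum degree of $F$ is $r$, we have $|L|\geq\lambda$, and $(t,r,k)$ is one of
\[
(6,4,12),\ (8,4,14),\ (14,5,22),\ (16,5,24),\ (22,6,32),\ (32,7,44),\ (34,7,46).
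\]
\end{lem}

\begin{proof}
The condition $B>0$ says that $\eta s>\tau$. For $t=38,40,42$ we have $13\eta<37\leq\tau$. For $t\geq44$ we have $15\eta<\tau$, using $\eta<D(23)<2.76$ when $t=44$. So $t\leq36$, and \eqref{eq:s} leaves just the pairs $(t,r)$ listed in Appendix \ref{app:table}.

By Lemma \ref{lem:basic}(i), $\sum_v(r+1-d_v)z_v>\tau-B$. If $d_u=r-i$ with $i\geq2$, this sum is at most $(i+1)z_u-(i-2)(Z-z_u)\leq3\zeta$, so $\lambda\leq3$. If $d_u=r-1$, then all other degrees are at least $r$ and the sum is at most $(|L|+2)\zeta$. In that case the neighborhoods of vertices of $L$ avoid $N(u)$, so \eqref{eq:pack} gives $\lambda\leq\beta_r(k-r+1)+2$. The table excludes both possibilities.

Thus all degrees are at least $r$, the sum is at most $|L|\zeta$, and $\lambda\leq|L|\leq\beta_r(k)$. Only the seven stated rows satisfy $\lambda\leq\beta_r(k)$.
\end{proof}

This proves Theorem \ref{thm:main} for all $t$ not listed in Lemma \ref{lem:seven}. For the listed values, let $H=V(F)\setminus L$, and let $G$ be obtained from $F$ by deleting the edges inside $H$. A $4$-cycle of $G$ would have two opposite vertices in $L$, so $G$ is $C_4$-free.

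\begin{lem}\label{lem:two}
We have $t\in\{8,16\}$, and $H$ is a triangle $\{h,a,b\}$ of $F$. In $G$, the vertices $a,b$ have degree $r-1$ and all others have degree $r$.
\end{lem}

\begin{proof}
Let $n=|H|\leq k-\lambda$ and $X=\sum_{v\in H}(d_v-r)\geq n$. Since $k$ is even, so is $X$. The neighborhoods of the vertices in $N(v)\cap L$ meet pairwise only in $v$, so
\[
|N(v)\cap L|\leq\left\lfloor\frac{k-1}{r-1}\right\rfloor\leq r\qquad\text{for every }v .
\]

If $t=6$, then $\lambda=\beta_4(12)=9$, so $n=3$. Each vertex of $H$ has at most three neighbors in $L$ and two in $H$. Thus $X=3$, which is odd. So $t\neq6$.

If $n\leq2$, then $G$ has minimum degree at least $r$, contrary to Fact \ref{fact}(a),(b). So $n\geq3$. This excludes $t=34$, where $k-\lambda=2$.

Let $\nu\in\{3,4\}$ with $\nu\leq n$. Let $v$ be a vertex of least weight $m$ in $H$, and put $\ell=|N(v)\cap L|$. By \eqref{eq:budget}, $m<B/\nu$. There are $n-1-(d_v-\ell)$ other vertices of $H$ not adjacent to $v$, so \eqref{eq:budget} also gives
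\[
B>(d_v-r)m+z(N(v)\cap H)+(n-1-d_v+\ell)m .
\]
Combining this with $\theta=\theta m+a_v$, we obtain
\begin{equation}\label{eq:light}
\theta<z(N(v)\cap L)+(r-\ell)m+B+(\theta+1-\nu)m .
\end{equation}
When $B/\nu<\zeta$, it follows that $\theta<r\zeta+(\theta+1)B/\nu$. In the following cases $B/\nu<\zeta$ holds and this conclusion fails.
\[
\begin{array}{c|cccc}
(t,\nu)&(14,4)&(16,4)&(22,4)&(32,3)\\\hline
\theta>&7.42&8.571&11.66&16.83\\
r\zeta+(\theta+1)B/\nu<&7.13&8.568&11.49&16.27
\end{array}
\]

Next take $(t,\nu)=(8,4)$, so that $B=1.4$ and $m<0.35$. If $\ell\leq3$, the right side of \eqref{eq:light} is below $3(0.632)+0.35+1.4+0.42<4.2$. If $\ell=4$, the neighborhoods of the vertices in $N(v)\cap L$ cover $13$ of the $14$ vertices, and cover $v$ four times. Then
\[
4.2\big(4-z(N(v)\cap L)\big)\geq Z-1+3m>6+3m .
\]
So $z(N(v)\cap L)<(18-5m)/7$, and the right side of \eqref{eq:light} is below $4.15$. Both cases contradict $\theta=4.2$.

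We conclude that $t\in\{8,14,16,22\}$ and $n=3$. Then $X\geq4$, and $G$ has at least $(kr+X)/2-3\geq kr/2-1$ edges. By Fact \ref{fact}(a), this is impossible for $t=14,22$, and equality holds for $t=8,16$. So $H$ is a triangle whose degrees in $F$ are $r+2$, $r+1$, $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only $t=8$ remains. We work in the $14$-vertex graph $G$ of Lemma \ref{lem:two}, in which $h,a,b$ are pairwise nonadjacent. By \eqref{eq:adm}, a vertex of $L$ has at most two common neighbors with $b$ in $F$. Hence
\begin{equation}\label{eq:rule}
\text{a common neighbor of $h$ and $a$ has no common neighbor with $b$,}
\end{equation}
and likewise with $a$ and $b$ exchanged.

Let $u_1,\dots,u_4$ be the neighbors of $h$. Their neighborhoods cover all but one vertex, so at least three of the $u_i$ have a neighbor among the $u_i$. The $u_i$ span a matching, which must therefore be perfect, say $u_1u_2$ and $u_3u_4$. Let $S_i$ consist of the two remaining neighbors of $u_i$, and let $y$ be the one vertex not yet accounted for.

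No vertex other than $u_i$ has two neighbors in $S_i$. No edge joins $S_1$ to $S_2$, or $S_3$ to $S_4$. Call each of $S_1,S_2$ \emph{opposite} to each of $S_3,S_4$. Call a vertex of $S_i$ \emph{full} if it has a neighbor in $S_i$ and in both opposite sets. A vertex of $S_i$ that has degree $4$ and is not adjacent to $y$ is full. If two opposite sets each span an edge, then at most one edge joins them. In particular, full vertices in opposite sets are adjacent.

If every $S_i$ had a full vertex, these would form a $4$-cycle. So we may assume that $S_1$ has none, and hence that $a\in S_1$. By \eqref{eq:rule} applied to $u_1$, the vertex $b$ is not in $S_2$ and has no neighbor in $S_1$. Also $b\neq y$, as otherwise the second vertex of $S_1$ would be full. By symmetry, assume $b\notin S_4$.

Now $S_2$ and $S_4$ contain full vertices, and the only edge between these sets joins them. The other vertex of $S_2$ has degree $4$, so it has a neighbor in $S_3$. Thus two edges join $S_2$ to $S_3$, and $S_3$ spans no edge. So $S_3$ has no full vertex, and must consist of $b$ and a neighbor of $y$. But then $b$ can be adjacent only to $u_3$ and one vertex of $S_2$, although it has degree $3$.
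\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:16}]
The upper bound follows from Proposition \ref{prop:upper} and Theorem \ref{thm:MT}. If there is no counterexample at $p_{16}=7/67$, the conclusion of Theorem \ref{thm:main} holds. Otherwise Lemma \ref{lem:two} gives a graph with the stated degrees.

In that case put $y=z_a+z_b$. Since $\theta=60/7$ and $\zeta<0.688$, the equations \eqref{eq:bal} on $H$ give
\[
\theta z_h+y\geq\theta-5\zeta>5.13,\qquad2z_h+(\theta+1)y\geq2\theta-8\zeta>11.63 .
\]
Adding these with multipliers $0.21$ and $0.08$ shows that $2z_h+y>2$. By Lemma \ref{lem:basic}(i), $(\theta+5)Z=24\theta-(2z_h+y)$. So $Z<1426/95$, and $\ed_{16}(p_{16})=60/(67Z)>0.05965$.
\end{proof}

\section{Proofs of Theorems \ref{thm:odd} and \ref{thm:zero}}\label{sec:rest}

\subsection{The interval for odd $t$}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $R=\sqrt t+2$ and $p=(2-1/R)/(t+1)$. By \cite{MM}, $\ed_t(\frac2{t+1})=d_t^*=\frac1{t+1}$. By concavity, it suffices to show that $\ed_t(p)\geq\frac1{t+1}$.

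Suppose not. Since $\gamma>1$ and $\frac1{t+1}<\frac{1-p}\tau$, there is a counterexample $(F,z)$ at $p$. From $Z/k=\theta/(\theta+\bd)$ we get $g_F(p)=(1+(\bd-1)p)/k$. With $m=2\bd-s$, the inequality $g_F(p)<\frac1{t+1}$ becomes
\begin{equation}\label{eq:m}
m<(\bd-1)/R .
\end{equation}

We claim that $m\geq1-4/\tau$. Note that $mZ=\sum_v(2d_v-s)z_v$. If $s$ is odd or some degree is below $s/2$, then \eqref{eq:adm} gives $mZ\geq Z-2$. Otherwise $s=2r$ and all degrees are at least $r$. If $r=1$, then $m=2(\bd-1)\geq0$, contrary to \eqref{eq:m}. If $r\geq2$, at most $k/r\leq\tau/2+2$ vertices have degree $r$, so $mZ\geq2Z-\tau-4>Z-4$. This proves the claim.

By the claim and \eqref{eq:m}, $\bd>1+R(1-4/\tau)\geq\sqrt t$, since $t\geq9$. On the other hand, \eqref{eq:m} and Lemma \ref{lem:basic}(iii) give $R\bd<k-1<t+2\bd$. So $\bd<\sqrt t$, a contradiction.

For the second assertion, let $q=2^a$. Join nonzero vectors $(x,y),(x',y')\in\mathbb F_q^2$ when $xy'+x'y=1$. This familiar subgraph of the polarity graph is loopless, $q$-regular and $C_4$-free, and it has $q^2-1=t+2q-2$ vertices. Now apply \eqref{eq:reg} with $r=q=\sqrt t+1$.
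\end{proof}

\subsection{A construction for small $p$}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $q$ be an odd power of $2$. De Caen, Mathon and Moorhouse \cite{DMM} join distinct vertices $(x,i,\alpha)$ and $(y,j,\alpha')$ of $\mathbb F_q\times\mathbb F_2\times\mathbb F_q$ when
\[
\alpha+\alpha'=x^2y+xy^2+(i+j)(x^3+y^3).
\]
They prove that this is an antipodal distance-regular cover of $K_{2q}$ in which adjacent vertices have no common neighbor and other pairs have at most two. Thus closed neighborhoods have size $2q$, and any two of them share at most two vertices.

Suppose that $\tau\geq4$ is a power of $2$ and that $q\geq\tau$. Reduce the last coordinate modulo an additive subgroup of order $\tau/2$. The quotient graph has $k=4q^2/\tau$ vertices. Its closed neighborhoods still have size $2q$, and any two share at most $\tau$ vertices. So its complement is $t$-admissible and $(k-2q)$-regular. At $p=1/q$, the uniform vector gives
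\[
\ed_t(p)\leq p+\frac{1-(2q+1)p}k=p-\frac\tau4\,p^2(1+p).
\]
For $t=5$ this is less than $p(1-p)$. Since $\ed_t\leq\ed_5$ for $t\geq5$, the first assertion follows.

The same display shows that the upper limit is at least $\tau/4$. Conversely, Martin and McKay \cite{MM} prove that, for $p<1/2$, the graph $F$ provided by Theorem \ref{thm:MT} satisfies
\[
g_F(p)\geq p-\frac{t-1}{4t-5}\left[3p-2+2\sqrt{1-3p+(t+1)p^2}\right]=p-\frac\tau4p^2-O(p^3).
\]
As also $p(1-p)\geq p-\tau p^2/4$, the upper limit is at most $\tau/4$.
\end{proof}

\section{Conclusion}\label{sec:conc}

\begin{itemize}
\item The exact value of $d_t^*$ remains open only for $t=16$. A graph with the degrees in Theorem \ref{thm:16} would have $59$ edges, so it would be one of the twenty extremal $C_4$-free graphs on $24$ vertices \cite{YR,OEIS}. We have not inspected those graphs.
\item For odd $t$, is the length of the interval on which $\ed_t$ is maximal always $(1+o(1))t^{-3/2}$? By \eqref{eq:reg} and Theorem \ref{thm:odd}, it would suffice to find $r$-regular $C_4$-free graphs on exactly $t+2r-2$ vertices with $r=(1-o(1))\sqrt t$.
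\item We do not know whether $\ed_t(p)=p-\frac{t-1}4p^2+o(p^2)$ as $p\to0$ for every $t\geq5$.
\end{itemize}

\appendix

\section{Table for Lemma \ref{lem:seven}}\label{app:table}

Decimal entries are rounded up. A star marks the rows with $\lambda\leq\beta_r(k)$.
\[
\begin{array}{ccc|ccc|ccc}
t&r&k&B&\zeta&\lambda&\beta_r(k-r+1)&\beta_r(k)&\\\hline
6&4&12&1&1/2&9&3&9&*\\
8&4&14&7/5&0.632&9&6&21&*\\
8&5&16&14/5&0.473&9&3&7&\\
8&6&18&21/5&0.288&10&2&5&\\
10&5&18&9/7&0.491&16&5&10&\\
12&5&20&11/7&0.582&17&7&16&\\
14&5&22&13/7&0.643&18&10&29&*\\
14&6&24&26/7&0.545&18&5&10&\\
16&5&24&15/7&0.688&19&16&96&*\\
16&6&26&30/7&0.604&18&7&13&\\
16&7&28&45/7&0.518&17&4&8&\\
18&6&28&17/9&0.611&25&8&17&\\
20&6&30&19/9&0.651&26&11&25&\\
22&6&32&7/3&0.683&28&15&40&*\\
22&7&34&14/3&0.616&27&8&13&\\
26&7&38&25/11&0.655&35&11&20&\\
28&7&40&27/11&0.680&37&13&26&\\
30&7&42&29/11&0.701&38&16&36&\\
32&7&44&1.892&0.716&41&20&52&*\\
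32&8&46&4.567&0.667&40&10&17&\\
34&7&46&1.001&0.729&44&26&92&*
\end{array}
\]

\section{Regular graphs for sporadic $t$}\label{app:graphs}

We need an $r_t$-regular $C_4$-free graph on $k=t+2r_t-2$ vertices. Graphs with these orders and minimum degrees are known from the study of $R(C_4,K_{1,n})$; see \cite{Boza}. Since we need regularity, we give details.

Take vertices $x_i$, with $x\in\mathbb Z_n$ and $i$ in a finite index set, and sets $T_{ij}=-T_{ji}\subseteq\mathbb Z_n$. Join $x_i$ to $y_j$ when $y-x\in T_{ij}$. Sets not specified are empty. The graph is $C_4$-free provided that, for all $i,j$, the sums $c+c'$ with $c\in T_{il}$ and $c'\in T_{lj}$, taken over all $l$, are distinct, apart from zero sums when $i=j$.

\medskip\noindent\textbf{The cases $t\notin\{18,24,26,28\}$.}
Use two indices, with $n=k/2$, $T_{00}=\{\pm a\}$, $T_{11}=\{\pm b\}$ and $T_{01}=T$. The condition holds if the nonzero differences of $T$ are distinct, none of $2a,2b,a\pm b$ lies in $T-T$, and $4a,4b\neq0$. The following choices satisfy it.
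\[
\begin{array}{c|c|c|c}
t&n&(a,b)&T\\\hline
6,8&5,6&(1,2)&\{0\}\\
10,12,14,16&8,9,10,11&(1,3)&\{0,1\}\\
20&14&(1,6)&\{0,1,4\}\\
22&15&(6,7)&\{0,4,9\}\\
30&20&(1,9)&\{0,3,4,9\}\\
36&24&(3,9)&\{0,1,3,11,20\}
\end{array}
\]

\medskip\noindent\textbf{The case $t=18$.}
Use $n=5$ and indices $0,\dots,4$, with $T_{0i}=\{0\}$ for $i\neq0$ and
\[
T_{11}=T_{22}=T_{34}=\{\pm2\},\qquad T_{13}=T_{24}=\{1\},\qquad T_{14}=T_{23}=\{-1\}.
\]
The condition holds, and no two vertices $x_0$ have a common neighbor. Joining a new vertex to all five of them gives a $5$-regular $C_4$-free graph on $26$ vertices.

\medskip\noindent\textbf{The case $t=24$.}
The graph in Fact \ref{fact}(c) is regular. Indeed, the paths of length two from a vertex of degree at least $7$ would have at least $35$ distinct endpoints.

\medskip\noindent\textbf{The case $t=26$.}
Use $n=9$ and indices $0,\dots,3$, with
\begin{gather*}
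T_{01}=\{\pm1\},\qquad T_{02}=\{\pm2\},\qquad T_{03}=\{\pm4\},\\
T_{12}=\{7,8\},\qquad T_{13}=\{3,8\},\qquad T_{23}=\{1,3\}.
\end{gather*}
For $i=j$ the nonzero sums are $\pm1,\pm2,\pm4$. For $ij=01,02,03,12,13,23$, the eight sums are all residues other than $7,5,6,4,7,8$, respectively.

\medskip\noindent\textbf{The case $t=28$.}
In the preceding graph, delete the edges $x_0(x+2)_2$ and $(x+1)_1(x+4)_3$ for $x\in\{0,3,6\}$. Join one new vertex to the six endpoints with index $0$ or $1$, and another to the six with index $2$ or $3$. In the old graph, the paths of length two with both ends in one of these six-element sets are the translates, by multiples of $3$, of
\[
0_0\,2_2\,4_1,\qquad0_0\,4_3\,1_1,\qquad2_2\,0_0\,4_3,\qquad2_2\,4_1\,7_3 .
\]
Each uses a deleted edge. So the new graph, which is $6$-regular on $38$ vertices, is $C_4$-free.

\end{document}
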